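\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Sec}[1]{Sec.~(\ref{#1})}
\newcommand{\Eqn}[1]{Eqn.~(\ref{#1})}
\newcommand{\Thm}[1]{Theorem~\ref{#1}}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Stationary Isotropic Poisson Cluster Processes\\
with the Finite-Range Markov Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\renewcommand{\abstractname}{Summary}
\begin{abstract}
We show that in every dimension there are stationary isotropic Poisson cluster
processes, other than the Poisson process, that are Markov with finite range
in the sense of Ripley and Kelly. They are branching processes grown from
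single points and from closed loops. Their finite-window densities,
normalizing constants, intensities and covariances are explicit. We also prove
that, apart from the Poisson process, a stationary Markov cluster process
cannot be stable, cannot have interactions of bounded order and, under a mild
boundedness condition, cannot have clusters of bounded diameter. Finally, in
two or more dimensions a nontrivial isotropic cluster distribution gives a
Markov process of a given range for at most finitely many intensities of the
cluster centers.
\end{abstract}

\section{Introduction}\label{s:intro}

Aggregated spatial point patterns are usually modeled in one of two ways
\cite{MW}. A \emph{Poisson cluster process} \cite{NS} is easy to simulate and
has explicit moments, but its likelihood is a sum over all partitions of the
data. A \emph{Markov} or finite-range Gibbs process \cite{RK} has a density
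that is a product of local factors, but in general its normalizing constant
and moments are intractable \cite[\S1.3]{LMR}. A process of both kinds would
combine these advantages.

Baddeley, van Lieshout and M{\o}ller \cite{BLM} asked whether cluster
processes are Markov. They proved that a Poisson cluster process with clusters
of bounded diameter has a weaker ``nearest-neighbour'' Markov property
\cite{BM}, in which the neighbor relation depends on the configuration, and
found that it is typically not Markov with finite range. This leaves two
questions, which to our knowledge have not been answered. Can ``typically
not'' be replaced by ``never''? And, if unbounded clusters are allowed, is
there any nontrivial stationary isotropic cluster process in the plane that is
Markov? The only stationary examples we know of are Hawkes processes, which
require a direction of time (see \Sec{sss:hawkes}).

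We answer both questions. Isotropic Markov cluster processes exist in every
dimension, and we construct a family of them that can be solved exactly
(\Thm{t:exist}, \Sec{ss:res1}). Bounded clusters never give a nontrivial
stationary Markov process, provided the conditional intensity is bounded on
configurations of each fixed size (\Thm{t:fixed}, \Sec{ss:res2}). Moreover,
isotropic examples in dimension $d\ge2$ depend on an exact balance between the
cluster distribution and the intensity of centers: none stays Markov as that
intensity varies (\Thm{t:vary}, \Sec{ss:res3}). This last result needs no
regularity conditions.

\subsection{Cluster Processes}\label{ss:clus}

A stationary Poisson cluster process on $\bbR^d$ is obtained by placing iid
finite clusters at the points of a homogeneous Poisson process of centers. It
is infinitely divisible (ID). Every ID point process $X$ is the superposition
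of a Poisson process of nonzero counting measures, which we again call
clusters. Their intensity $\nu$, the \emph{L\'evy measure}, is determined by
the law of $X$ and gives finite mass to the clusters that meet any bounded set
\cite[\S10.2]{DVJ}. We write $X_\theta$ for the process with L\'evy measure
$\theta\nu$, so that $\theta>0$ multiplies the intensity of centers.

Integrals over finite sets $\xi=\{x_1,\dots,x_n\}$ are taken with respect to
the measure $d\xi$ that equals $dx_1\cdots dx_n/n!$ on $n$-point sets and
gives mass one to $\emptyset$. For a function $u$ of nonempty finite sets put
\[
 (\Exp u)(\xi):=\sum_{\pi}\ \prod_{B\in\pi}u(B),\qquad (\Exp u)(\emptyset):=1,
\]
where $\pi$ runs over the partitions of $\xi$. By induction, $u(\xi)$ is a
polynomial without constant term in the values of $\Exp u$ on nonempty subsets
of $\xi$. If $\nu(d\eta)=u(\eta)\,d\eta$ has finite mass $|\nu|$, then $X$ has
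density $e^{-|\nu|}\Exp u$.

\subsubsection{Cluster Example 1: Pairs}
Let single points have weight $u=1$, let pairs at distance at most $R$ have
weight $q>0$, and allow no other clusters. If $y$ is within $R$ of $x$ and of
$z$, but $|x-z|>R$, then adding $z$ to $\{y\}$ multiplies the density by
$1+q$, while adding $z$ to $\{x,y\}$ multiplies it by $(1+2q)/(1+q)$. So $x$
influences $z$ although they cannot share a cluster. This kind of propagation
is the obstruction found in \cite{BLM}.

\subsubsection{Cluster Example 2: Hawkes}\label{sss:hawkes}
Let roots form a Poisson process of intensity $\mu$, and let each point $y$
have a Poisson process of children with intensity $h(\cdot-y)$, where
$\int h<1$ \cite{HO,BMR,MT}. If $h$ vanishes outside a half-space
$\{x:e\cdot x>0\}$, then $e$ serves as a direction of time, and the classical
likelihood \cite[\S7.2]{DVJ} is
$\prod_{x\in\xi}\{\mu+\sum_{y\in\xi\setminus x}h(x-y)\}$ times one-point
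factors. It is a product of local terms when $h$ has bounded support. For
isotropic $h$ this formula is no longer the likelihood, because expanding the
product produces terms in which a point is its own ancestor. Our construction
adds exactly those terms as further clusters.

\subsection{Markov Point Processes}\label{ss:mark}

A simple point process $X$ has \emph{conditional intensity}
$\lambda(x\mid\xi)\in[0,\infty)$ if
\begin{equation}\label{e:gnz}
 \E\sum_{x\in X}F(x,X\setminus x)=\int\E\big[F(x,X)\,\lambda(x\mid X)\big]\,dx
\end{equation}
for all measurable $F\ge0$ \cite{NZ}. It is \emph{Markov with range $R$} if
$\lambda(x\mid\xi)$ depends on $\xi$ only through its points within distance
$R$ of $x$. Iterating \Eqn{e:gnz} gives, for sums over distinct points,
\begin{equation}\label{e:gnzn}
 \E\sum_{x_1,\dots,x_n\in X}F\big(x_1,\dots,x_n;X\setminus\{x_1,\dots,x_n\}\big)
 =\int\E\big[F(x_1,\dots,x_n;X)\,\lambda(x_1,\dots,x_n\mid X)\big]\,dx,
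\end{equation}
where
$\lambda(x_1,\dots,x_n\mid\xi):=\prod_i\lambda(x_i\mid\xi\cup\{x_1,\dots,x_{i-1}\})$.
We will use Mecke's theorem \cite[Thm.~4.1]{LP}: on any measurable space, if
\Eqn{e:gnz} holds with a nonrandom $\sigma$-finite measure in place of
$\lambda\,dx$, then $X$ is Poisson with that intensity measure.

\subsubsection{Markov Examples: Strauss and Area Interaction}
Call the process \emph{stable} if $\lambda(x_1,\dots,x_n\mid\emptyset)\le M^n$
for some $M$. Say it has \emph{interactions of bounded order} if, for some
$k$, $\lambda(\xi\mid\emptyset)$ is the product of the values of a fixed
function on the subsets of $\xi$ with at most $k$ points. The Strauss process
has interactions of order two, and cannot be normalized when it is attractive
\cite{KR}. The area-interaction process \cite{BL} can be attractive and is
stable. We will see that neither property is possible for a nontrivial cluster
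process.

\medskip
\Sec{s:dens} translates the Markov property into an identity for the L\'evy
measure. \Sec{s:cons} constructs the new processes. \Sec{s:fixed} gives the
obstructions at a fixed intensity of centers and \Sec{s:vary} treats varying
intensity. \Sec{s:disc} lists what remains open.

\section{Cluster Densities}\label{s:dens}

Let $X$ be stationary and ID, and suppose that $X_\theta$ is Markov with range
$R$ and conditional intensity $\lambda_\theta$ for each $\theta$ in a nonempty
set $\Theta$. We use two devices that Wolpert and Brown \cite{WB} applied to
integer-valued time series. Here we condition on a zero count in the Poisson
representation. In \Sec{ss:powers} we impose the resulting identity along the
convolution semigroup and separate it by degree in $\theta$.

\subsection{Conditioning on an Empty Border}

Let $W$ be a closed ball, and $W^+$ the concentric closed ball with radius
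larger by $R$. Let $\nu_W$ be the image of $\nu$ under restriction of clusters
to $W^+$, keeping only the nonzero restrictions that are carried by $W$. Fix
$\theta\in\Theta$ and put $p:=\P[X_\theta\cap W^+=\emptyset]>0$. On the event
that $X_\theta$ misses $W^+\setminus W$, the distribution of $X_\theta\cap W$ is
\[
 p\sum_{k\ge0}\frac{\theta^k}{k!}\,\nu_W^{*k}(d\xi)
 =p\,\lambda_\theta(\xi\mid\emptyset)\,d\xi .
\]
The left side comes from the Poisson representation. The right side comes from
\Eqn{e:gnzn}, with $F$ vanishing unless the remaining configuration misses
$W^+$. Hence $\nu_W$ has an integrable density $u\ge0$, and
\begin{equation}\label{e:j}
 j_\theta(\xi):=\big(\Exp\theta u\big)(\xi)=\lambda_\theta(\xi\mid\emptyset)
 \qquad\text{a.e.}
\end{equation}
This equation determines $u$, so the densities for different $W$ agree and
define one function on all nonempty finite sets. By its definition $u$ does
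not depend on $\theta$, and it is a.e.\ invariant under each rigid motion that
preserves the law of $X$. We have
$j_\theta(\xi\cup y)=j_\theta(\xi)\lambda_\theta(y\mid\xi)$ a.e., so for each
$\theta\in\Theta$ and almost all $\xi,x,y$ with $|x-y|>R$,
\begin{equation}\label{e:key}
 j_\theta(\xi\cup\{x,y\})\,j_\theta(\xi)=j_\theta(\xi\cup x)\,j_\theta(\xi\cup y).
\end{equation}

\subsection{The Poisson Case}\label{ss:poi}

By stationarity $u(\{x\})$ is a.e.\ a constant $\beta$. If $\beta=0$ then
$\lambda_\theta(x\mid\emptyset)=0$ a.e. Apply \Eqn{e:gnzn} to count the lists
$x_1,\dots,x_n$ of all the points of $X_\theta\cap W^+$ that have $x_1\in W$.
The expected count is zero for each $n$, so the process is empty. We regard it
as Poisson with intensity zero.

Suppose next that $\beta>0$ and that $u$ vanishes a.e.\ on sets of two or more
points. Then $\lambda_\theta(x\mid\xi)=\theta\beta$ for almost all $x$ and
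finite $\xi$. By \Eqn{e:gnzn} the restriction of $X_\theta$ to a ball has a
law absolutely continuous with respect to $d\xi$. So \Eqn{e:gnz} holds with
constant $\lambda$, and $X_\theta$ is Poisson by Mecke's theorem, as is $X$.

Thus, if $X$ is not Poisson, then $\beta>0$ and we may define
\begin{equation}\label{e:n0}
 n_0:=\min\{n\ge1:\ u\text{ is not a.e.\ zero on sets of $n+1$ points}\}.
\end{equation}

\subsection{Normalization}\label{ss:norm}

When $\beta>0$ we replace $u(\xi)$ by $\beta^{-|\xi|}u(\xi)$. This multiplies
$j_\theta(\xi)$ by $\beta^{-|\xi|}$ and preserves \Eqn{e:key}. A finite
measurable function on a Euclidean space is approximately continuous almost
everywhere. We replace $u$ by its approximate limit where a finite one exists,
and by zero elsewhere. Now $u(\{x\})=1$, and the invariance of $u$ holds
everywhere. This version is used in \Sec{s:fixed} and \Sec{s:vary}.

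\section{A Markov Cluster Process}\label{s:cons}

Fix $b>0$ and a bounded measurable $g\ge0$ on $\bbR^d$ that vanishes for
$|x|>r$ and has $G:=\int g>0$. Define
\begin{equation}\label{e:lam}
 s(x,\xi):=b+\sum_{y\in\xi\setminus x}g(x-y),\qquad
 \lambda(x\mid\xi):=s(x,\xi)\prod_{y\in\xi}\frac{s(y,\xi\cup x)}{s(y,\xi)} .
\end{equation}
This conditional intensity has range $2r$. It belongs to the unnormalized
density $\prod_{x\in\xi}s(x,\xi)$.

\subsection{Roots and Loops}\label{ss:loops}

Suppose $G<1/e$. Let $m\in(0,1)$ solve $me^{-m}=G$, and put $\mu:=e^mb$ and
$h:=e^mg$, so that $\int h=m$. Generate independently:
\begin{itemize}
\item \emph{roots}, forming a Poisson process of intensity $\mu$;
\item for each $k\ge2$, \emph{loops} $(x_1,\dots,x_k)$, forming a Poisson
process with intensity
\[ k^{-1}\,h(x_2-x_1)\cdots h(x_k-x_{k-1})\,h(x_1-x_k)\,dx_1\cdots dx_k. \]
\end{itemize}
In a loop we call each point the parent of the next, cyclically. Now let each
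root or loop point $y$ produce a Poisson process of new children with
intensity $h(\cdot-y)$, let these do the same, and so on. Let $X$ be the set
of all the points.

Each root or loop, together with its progeny, is a finite cluster because
$m<1$. Loop points have intensity $\kappa:=\sum_{k\ge2}h^{*k}(0)$, which is
finite because $h^{*k}(0)\le m^{k-1}\sup h$. Taking the roots and the first
points of loops as centers, we see that $X$ is a stationary Poisson cluster
process with intensity
\begin{equation}\label{e:int}
 \gamma=(\mu+\kappa)/(1-m).
\end{equation}
It is isotropic if $g$ is.

\subsection{The Density in a Window}

For a bounded Borel set $W$, let $X_W$ consist of the roots and loops that lie
in $W$, together with those of their progeny whose line of descent stays in
$W$. The expected number of clusters is
\[
 \mu|W|+\sum_{k\ge2}\frac{\tr H_W^k}{k}=\mu|W|-\log{\det}_2(I-H_W).
\]
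Here $H_W$ is the operator on $L^2(W)$ with kernel $h(x-y)$, whose norm is at
most $m$, and ${\det}_2$ is the Carleman--Fredholm determinant.

A \emph{parent map} on $\xi$ sends each $x\in\xi$ to another point of $\xi$,
or to a symbol $\circ$ that marks $x$ as a root. Give it weight $h(x-y)$ for
each arrow $x\mapsto y$ and $\mu$ for each arrow $x\mapsto\circ$. The arrows
between points define a graph on $\xi$. As for any mapping of a finite set
\cite{FO}, each component is either a rooted tree or a single cycle with trees
attached.

These are exactly the genealogies of our clusters. The new children of $x$ in
$W$ have density $e^{-m_W(x)}\prod_y h(y-x)$, where
$m_W(x):=\int_Wh(y-x)\,dy$. A directed $k$-cycle can be listed in $k$ ways,
which cancels the factor $k^{-1}$. So the L\'evy density of $X_W$ at $\eta$ is
$\prod_{x\in\eta}e^{-m_W(x)}$ times the total weight of the connected parent
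maps on $\eta$. Applying $\Exp$ gives the sum over all parent maps, and that
sum factors over the points. Therefore $X_W$ has density
\begin{equation}\label{e:dens}
 f_W(\xi)={\det}_2(I-H_W)\,
 \exp\Big\{-\mu|W|-\sum_{x\in\xi}m_W(x)\Big\}
 \prod_{x\in\xi}\Big\{\mu+\sum_{y\in\xi\setminus x}h(x-y)\Big\}.
\end{equation}

\subsection{The Conditional Intensity}

The finite process $X_W$ satisfies \Eqn{e:gnz} on $W$ with conditional
intensity $f_W(\xi\cup x)/f_W(\xi)=e^{m-m_W(x)}\lambda(x\mid\xi)$. This equals
$\lambda(x\mid\xi)$ once $W$ contains the ball of radius $r$ about $x$. Let
$W$ increase through balls to $\bbR^d$. Almost surely $X_W$ eventually agrees
with $X$ on any bounded set, because only finitely many clusters meet that set
and each is finite.

Let $B$ be a ball and $B'$ its $2r$-neighborhood. Take $F(x,\xi)$ bounded,
depending on $\xi$ only in a bounded set, and vanishing unless $x\in B$ and
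$|\xi\cap B'|\le n$. Both integrands in \Eqn{e:gnz} are then bounded, so the
equation passes to the limit. Such functions $F$ determine the measures on the
two sides. Hence $X$ has conditional intensity $\lambda$.

\subsection{Covariance}

The covariance of the counts of $X$ in $A$ and $B$ is
$\int\eta(A)\eta(B)\,\nu(d\eta)$, so we count ordered pairs of points in one
cluster. Put $\psi:=\sum_{k\ge1}h^{*k}$ and $\check\psi(x):=\psi(-x)$, and let
$\delta$ be the unit mass at the origin. If the two points lie in the same
tree, they have a last common ancestor in it, which may be any point of $X$.
Otherwise they descend from two distinct points of one loop, and such pairs at
displacement $x$ have density
$\sum_{i,k\ge1}h^{*i}(x)h^{*k}(-x)=\psi(x)\check\psi(x)$. Since offspring are
Poisson, each of the two lines of descent contributes a factor $\delta+\psi$.
The reduced covariance measure is therefore
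\begin{equation}\label{e:cov}
 (\delta+\psi)*(\delta+\check\psi)*(\gamma\delta+\psi\check\psi).
\end{equation}
It has mass away from the origin, so $X$ is not Poisson.

\subsection{Uniqueness}

Now let $G>0$ be arbitrary, and let $Y$ be any stationary process of finite
intensity with the conditional intensity of \Eqn{e:lam}. Write
$g(x,y):=g(x-y)$ and $g(x,\circ):=b$. Given $Y$, let each $x\in Y$
independently choose a parent $p(x)\in(Y\setminus x)\cup\{\circ\}$ with
probabilities $g(x,\cdot)/s(x,Y)$. Call a nonempty finite $\eta\subset Y$
\emph{closed} if no point outside $\eta$ has its parent in $\eta$.

By telescoping,
\[
 \lambda(\eta\mid\xi)=\prod_{x\in\eta}s(x,\xi\cup\eta)
   \prod_{y\in\xi}\frac{s(y,\xi\cup\eta)}{s(y,\xi)} .
\]
Given $Y=\xi\cup\eta$, the probability that $\eta$ is closed is the reciprocal
of the second product. Conditionally on that event, the parents of the points
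of $\xi$ have the law they would have if $Y$ were $\xi$. The first product
cancels the denominators in the choices made by the points of $\eta$. So
\Eqn{e:gnzn} gives
\begin{equation}\label{e:closed}
 \E\sum_{\eta\text{ closed}}F\big(\eta,p|_\eta;\,Y\setminus\eta,p|_{Y\setminus\eta}\big)
 =\E\int\sum_qF(\eta,q;\,Y,p)\prod_{x\in\eta}g\big(x,q(x)\big)\,d\eta,
\end{equation}
where $q$ runs over the maps $\eta\to\eta\cup Y\cup\{\circ\}$ with no fixed point.

First restrict $q$ to be a connected parent map on $\eta$. Then
\Eqn{e:closed} is Mecke's equation for the process of finite components of the
parent graph. These components thus form a Poisson process whose law depends
only on $b$ and $g$.

Next use the mass transport principle: under a translation-covariant rule, the
expected mass sent from a unit cube equals the expected mass received there.
Let each point send unit mass to the root that ends its ancestral line, if
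there is one. Since $Y$ has finite intensity, every root has finitely many
descendants. There are $n^{n-1}$ rooted trees on $n$ labeled points, so by
\Eqn{e:closed} the expected mass received is
\[ b\sum_{n\ge1}\frac{n^n}{n!}\,G^{n-1}. \]
By Stirling's formula this is finite only if $G<1/e$.

It remains to exclude infinite components. The set of descendants of $x$,
counting $x$ itself, does not depend on $p(x)$. Given $Y$ and all the other
choices, $x$ is a root with positive probability. Hence almost surely
\emph{every} point has finitely many descendants, and an infinite component
has neither a root nor a cycle.

Let $Y_\infty$ be the union of the infinite components and $\gamma_\infty$ its
intensity. Map each $y\in Y_\infty$ to its set $\eta$ of descendants. This is
a bijection onto the closed trees whose top point has its parent in an
infinite component of $Y\setminus\eta$. By \Eqn{e:closed} and the series for
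the tree function \cite{FO},
\[
 \gamma_\infty=\sum_{n\ge1}\frac{n^{n-1}}{n!}\,G^{n-1}
   \int_{[0,1]^d}\E\sum_{x\in Y_\infty}g(y-x)\,dy
 =\gamma_\infty\sum_{n\ge1}\frac{n^{n-1}}{n!}\,G^n=m\gamma_\infty .
\]
Since $m<1$, we get $\gamma_\infty=0$. So $Y$ is the union of its finite
components, and its law is determined.

\subsection{Results}\label{ss:res1}

Together these steps prove:

\begin{thm}\label{t:exist}
Let $d\ge1$ and $b>0$, and let $g\ge0$ be bounded and measurable, with
$g(x)=0$ for $|x|>r$ and $\int g>0$. A stationary point process of finite
intensity with the conditional intensity of \Eqn{e:lam} exists if and only if
$\int g<1/e$. In that case its law is unique, and:
\begin{enumerate}
\item it is Markov with range $2r$, is not Poisson, and is isotropic if $g$ is;
\item it is the Poisson cluster process of \Sec{ss:loops};
\item its intensity and covariance are given by \Eqn{e:int} and \Eqn{e:cov};
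\item it is the increasing limit of finite Markov cluster processes $X_W$ with
the densities of \Eqn{e:dens}.
\end{enumerate}
\end{thm}

For a concrete example, take $g=q$ on the ball of radius $r$. If $N_x$ denotes
the number of other points within $r$ of $x$, the unnormalized density is
$\prod_x(b+qN_x)$. In the plane the stationary process exists exactly when
$q\pi r^2<1/e$.

\section{Obstructions at a Fixed Intensity}\label{s:fixed}

Throughout this section $X$ is stationary, ID, Markov with range $R$, and not
Poisson. We take $u$ as in \Sec{ss:norm} and write $j:=\Exp u$. Then $j\ge1$,
and $Z_W(z):=\int_{\xi\subset W}z^{|\xi|}j(\xi)\,d\xi$ is finite at $z=\beta$
for every ball $W$. We derive a contradiction from each of three further
assumptions.

\subsection{The Bounded Cluster Case}\label{ss:bdd}

Suppose that the clusters have uniformly bounded diameter, and that
$\lambda(x\mid\xi)$ is bounded on $\{|\xi|\le k\}$ for each $k$. After
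enlarging $R$, we may assume that $u$ vanishes on sets of diameter greater
than $R$. Also $u\le j$ is bounded on sets of each fixed size.

\subsubsection{A Chain of Smallest Clusters}
Write $n=n_0$, from \Eqn{e:n0}. There are $\epsilon>0$, a unit vector $e$, and
a set $E\subset(\bbR^d)^n$ of positive measure such that each
$\omega=(y_1,\dots,y_n)\in E$ satisfies
\[ u(\{0,y_1,\dots,y_n\})\ge\epsilon,\qquad e\cdot y_n\ge\epsilon,\qquad |y_l|\le R. \]
Let $\omega_0,\omega_1,\dots$ be independent and uniform on $E$. Join these
clusters end to end by setting $x_0:=0$ and $x_{ni+l}:=x_{ni}+y_l(\omega_i)$
for $1\le l\le n$. Call $\{ni,\dots,ni+n-1\}$ the $i$th \emph{block} of
indices. Fix an integer $K>3R/\epsilon$, and call two indices \emph{distant}
if their block numbers differ by at least $K$. Points with distant indices are
at least $K\epsilon-2R>R$ apart.

Each vector $(x_1,\dots,x_k)$ has an absolutely continuous law. So almost
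surely the weights $v(B):=u(\{x_l:l\in B\})\ge0$ have these properties:
\begin{enumerate}
\item[(i)] $v(B)=1$ if $|B|=1$, and $v(B)=0$ if $2\le|B|\le n$ or if $B$
contains two distant indices;
\item[(ii)] $v(\{ni,\dots,ni+n\})\ge\epsilon$ for all $i$;
\item[(iii)] $\Exp v$ satisfies \Eqn{e:key} whenever the two added indices are
distant.
\end{enumerate}
Almost surely the same is true of the chain built from every subsequence of
$(\omega_i)$, since each condition involves only finitely many terms.

\subsubsection{Making the Chain Periodic}
We use Ramsey's theorem, in the way it is used to find constant runs in
sliding-window processes \cite{AF}. Consider the sets $B$ that have no distant
pair and whose least element lies in block $i$. Their weights form a vector
$V(\omega_i,\dots,\omega_{i+K-1})$, where $V$ is one fixed bounded function
with values in a finite-dimensional space.

Cover the range of $V$ by finitely many sets of diameter $1/k$. By the
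infinite Ramsey theorem there is an infinite subsequence of $(\omega_i)$ all
of whose increasing $K$-tuples have $V$ in the same one of these sets. Let
$k\to\infty$ and take a limit point of the resulting values. It defines
weights $v$ on the finite subsets of $\bbZ$ that are invariant under the shift
by $n$. They still satisfy (i)--(iii), because these are closed conditions.

\subsubsection{The Transfer Matrix}
A \emph{packing} is a family of disjoint sets $B$ with $|B|\ge2$ and $v(B)>0$.
Its weight is $\prod v(B)$, so $(\Exp v)(S)$ is the total weight of the
packings inside $S$. The \emph{state} of a packing at a cut between two blocks
is the family of its members that have elements on both sides. Up to shifts
there are finitely many states.

Let $T(\sigma,\sigma')$ be the total weight of the ways to pass from state
$\sigma$ at one cut to state $\sigma'$ at the next, by adding members whose
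least element lies in the block between. Then $\tr T^k$ is the total weight,
taken over one period, of the packings of $\bbZ$ invariant under the shift by
$nk$.

A member has at least $n+1$ elements. Two of them are congruent modulo $n$, so
it meets one of its own translates by a nonzero multiple of $n$. Only the
empty packing is therefore invariant under the shift by $n$. On the other hand
the translates of $\{0,\dots,n\}$ by multiples of $2n$ form a packing. Thus
\begin{equation}\label{e:traces}
 \tr T=1,\qquad \tr T^2\ge1+\epsilon .
\end{equation}

Now let $S$ consist of $3K$ consecutive blocks and $S_0$ of the middle $K$.
The entry $T^{3K}(\sigma,\sigma')$ is the weight of $\sigma'$ times
$(\Exp v)(A\cup S_0\cup A')$. Here $A$ is the part of the first $K$ blocks not
covered by $\sigma$, and $A'$ is the part of the last $K$ not covered by
$\sigma'$. Repeated use of (iii) gives
\[
 (\Exp v)(A\cup S_0\cup A')
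 =\frac{(\Exp v)(A\cup S_0)\ (\Exp v)(S_0\cup A')}{(\Exp v)(S_0)} .
\]
So $T^{3K}$ has rank one, and $T$ has at most one nonzero eigenvalue, counted
with multiplicity. Then $\tr T^2=(\tr T)^2$, contradicting \Eqn{e:traces}.

\subsection{The Stable Case}
Suppose $j(\xi)\le M^{|\xi|}$ a.e. Then for all $z>0$,
\[ \int_{\emptyset\ne\eta\subset W}z^{|\eta|}u(\eta)\,d\eta=\log Z_W(z)\le Mz|W|. \]
The left side is a power series with nonnegative coefficients, so it is
linear. This contradicts \Eqn{e:n0}.

\subsection{The Bounded Order Case}
Suppose $\log j(\xi)=\sum_{C\subset\xi,\,2\le|C|\le k}\phi(C)$ a.e. The
function $\phi$ is locally integrable, by M\"obius inversion and
$0\le\log j\le j$. Let $\Pi_z$ be a Poisson process of intensity $z$ on $W$.
Then $\E\log j(\Pi_z)$ is a polynomial in $z$ with no constant or linear term.
Jensen's inequality, applied to
$\E[(\beta/z)^{|\Pi_z|}j(\Pi_z)]=e^{-z|W|}Z_W(\beta)$, gives
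\[ 0\le\E\log j(\Pi_z)\le z|W|\log(z/\beta)+\log Z_W(\beta). \]
So the polynomial vanishes and $j=1$ a.e., again contradicting \Eqn{e:n0}.

\subsection{Results}\label{ss:res2}

These three cases prove:

\begin{thm}\label{t:fixed}
Let $X$ be a stationary ID point process on $\bbR^d$, $d\ge1$, that is Markov
with finite range. Then $X$ is Poisson if any one of the following holds:
\begin{enumerate}
\item its clusters have uniformly bounded diameter, and
$\sup\{\lambda(x\mid\xi):x\in\bbR^d,\ |\xi|\le k\}<\infty$ for each $k$;
\item it is stable;
\item its interactions have bounded order.
\end{enumerate}
\end{thm}

\section{Varying the Intensity of Centers}\label{s:vary}

Now let $X$ be stationary, ID and not Poisson, and suppose that $X_\theta$ is
Markov with range $R$ for infinitely many $\theta$. Every nonempty finite
configuration needs at least one cluster, so $j_0(\xi)=0$. We will find a
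periodic configuration whose weight per period does not vanish at $\theta=0$.
Isotropy will then let us bend it into a finite ring whose weight does not
vanish at $\theta=0$, which is a contradiction.

\subsection{Separating Powers of $\theta$}\label{ss:powers}

With $u$ as in \Sec{ss:norm}, $j_\theta(\xi)$ is a monic polynomial in
$\theta$ of degree $|\xi|$. Outside a single null set \Eqn{e:key} holds for
infinitely many $\theta$, hence as an identity of polynomials. For $|C|\ge2$
define a rational function $f_C(\theta)$ by
\[
 1+f_C:=\prod_{B\subset C}\big(\theta^{-|B|}j_\theta(B)\big)^{(-1)^{|C\setminus B|}} .
\]
Call a set \emph{small} if its diameter is at most $R$. If $C$ contains $x,y$
with $|x-y|>R$, group the factors in fours according to $B\setminus\{x,y\}$.
Then \Eqn{e:key} shows that $f_C=0$ for almost every such $C$. By M\"obius
inversion, for almost every $\xi$ and for every small $\xi$,
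\begin{equation}\label{e:P}
 j_\theta(\xi)=P_\theta(\xi):=\theta^{|\xi|}
 \prod_{C\subset\xi\text{ small},\ |C|\ge2}(1+f_C).
\end{equation}

We expand this product as in the Mayer expansion \cite[Ch.~4]{Ru}. A
\emph{hypergraph} $\cH$ on $\xi$ is a family of small subsets with at least
two points, called edges. Its incidence graph joins each edge to the points it
contains. Call $\cH$ connected if that graph, on all the edges and all the
points of $\xi$, is connected. Sorting the terms of \Eqn{e:P} by components
and inverting $\Exp$ gives, again for almost every $\xi$ and every small $\xi$,
\begin{equation}\label{e:mayer}
 \theta u(\xi)=\theta^{|\xi|}\sum_{\cH\text{ connected}}\ \prod_{C\in\cH}f_C .
\end{equation}
The \emph{excess} $\sum_{C\in\cH}(|C|-1)-(|\xi|-1)$ of a connected $\cH$ is the
number of independent cycles in its incidence graph. It is nonnegative, and we
call $\cH$ a \emph{hypertree} when it is zero.

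We claim that $f_C=O(\theta^{1-|C|})$ as $\theta\to\infty$ for every small
$C$. Use induction on $|C|$, and \Eqn{e:mayer} with $\xi=C$. The hypergraphs
having $C$ as an edge contribute $f_C\,(1+o(1))$ to the sum. The others
contribute $O(\theta^{1-|C|})$, because their excess is nonnegative. The claim
follows.

We may therefore put $a(C):=\lim_{\theta\to\infty}\theta^{|C|-1}f_C$ for small
$C$, and $a(C):=0$ otherwise. The leading order of \Eqn{e:mayer} is
\begin{equation}\label{e:tree}
 u(\xi)=\sum_{\cH\text{ hypertree}}\ \prod_{C\in\cH}a(C).
\end{equation}
Fix one point of $\xi$ at the origin and integrate over the others. By
translation invariance, the integral of $\prod|a(C)|$ over a hypertree is the
product of the corresponding integrals for its edges. Since $u$ is locally
integrable, induction on $|\xi|$ in \Eqn{e:tree} shows that each of these
integrals is finite. So
\[
 c_n(x):=\frac1{(n-1)!}\int a(\{0,x,y_1,\dots,y_{n-1}\})\,dy_1\cdots dy_{n-1},
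 \qquad n\ge1,
\]
is integrable and even, and vanishes for $|x|>R$. By \Eqn{e:tree}, $a=u$
a.e.\ on sets of $2,\dots,n_0+1$ points. Hence
\begin{equation}\label{e:first}
 c_n=0\ \text{ for }n<n_0,\qquad c_{n_0}\ge0,\qquad \textstyle\int c_{n_0}>0 .
\end{equation}

\subsection{Regular Configurations}\label{ss:reg}

Periodic configurations form a null set, so we need a statement that holds
pointwise. Call $\xi$ \emph{regular} if no two of its points are at distance
exactly $R$, and $u$ is approximately continuous at each of its small subsets.
We claim that
\begin{equation}\label{e:reg}
 P_\theta(\xi)\text{ is a polynomial with }P_0(\xi)=0,
 \quad\text{for every nonempty finite regular }\xi .
\end{equation}
Perturb the points of $\xi$ independently and uniformly in shrinking balls.
This yields $\xi_i\to\xi$ that satisfy \Eqn{e:P} and have $u(B_i)\to u(B)$ for
each small $B\subset\xi$. For large $i$ the small subsets of $\xi_i$
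correspond to those of $\xi$.

Now $P_\theta(\xi_i)$ is a ratio of two monic polynomials of fixed degrees,
each a product of a power of $\theta$ and factors $j_\theta(B_i)$ with $B$
small. Their coefficients converge to those for $\xi$. The quotient and
remainder on division by a monic polynomial are continuous in the
coefficients. So $P_\theta(\xi)$ is the coefficientwise limit of the
polynomials $j_\theta(\xi_i)$, and \Eqn{e:reg} follows.

\subsection{Periodic Configurations}\label{ss:per}

Let $\tau\in\bbR^d$ with $|\tau|>2R$. Let $\xi$ be a nonempty finite subset of
the cylinder $\bbR^d/\tau\bbZ$, and $\xi^\infty\subset\bbR^d$ its preimage.
Small sets project injectively to the cylinder, and two small sets with the
same image differ by a multiple of $\tau$. Call the images of small sets of two
or more points \emph{edges}. Then $f_C$ and $a(C)$ are well defined for edges,
and we put
\[ J_\theta(\xi):=\theta^{|\xi|}\prod_{\text{edges }C\subset\xi}(1+f_C). \]

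\subsubsection{The Weight per Period Is a Polynomial}
The points of a small subset of $\xi^\infty$ lie over distinct points of
$\xi$. So for almost every $\xi$, all finite subsets of $\xi^\infty$ are
regular. Let $\xi_k$ be the part of $\xi^\infty$ with
$0\le x\cdot\tau<k|\tau|^2$. Each edge has either $k$ small lifts in $\xi_k$
for every $k\ge1$, or $k-1$ for every $k\ge1$. Hence
\[ P_\theta(\xi_k)=A(\theta)\,J_\theta(\xi)^k, \]
with a nonzero rational function $A$ that does not depend on $k$. By
\Eqn{e:reg} the left side has no pole for any $k$. So $J_\theta(\xi)$ has no
pole, and is a polynomial.

\subsubsection{Its Constant Term}
Write $J_\theta=\Exp U_\theta$. Then $U_\theta(\xi)$ is also a polynomial for
almost every $\xi$, and
\[ U_\theta(\xi)=\theta^{|\xi|}\sum_{\cH\text{ connected}}\ \prod_{C\in\cH}f_C, \]
where $\cH$ is now a hypergraph on the cylinder. Say that $\cH$ \emph{lifts} if
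one can choose a lift of each point of $\xi$ so that every edge of $\cH$
becomes a small set. Otherwise say that $\cH$ \emph{winds}. Hypertrees always
lift.

When $\cH$ lifts, the choice $\tilde\xi$ is unique up to $\tau\bbZ$, by
connectedness. By \Eqn{e:mayer}, for almost every $\xi$ the hypergraphs that
lift contribute $\theta\sum_{\tilde\xi}u(\tilde\xi)$ to $U_\theta(\xi)$. This
sum runs over all choices of lifts modulo $\tau\bbZ$, and has finitely many
nonzero terms.

The contribution of the winding hypergraphs is therefore a polynomial too.
Each of them has excess at least one, so this polynomial is bounded as
$\theta\to\infty$. It is thus constant and equal to its limit. Setting
$\theta=0$ gives
\begin{equation}\label{e:U0}
 U_0(\xi)=\sum_{\cH\text{ winding, of excess }1}\ \prod_{C\in\cH}a(C)
 \qquad\text{a.e.}
\end{equation}

\subsection{Necklaces}\label{ss:neck}

Suppose, for a contradiction, that
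\begin{equation}\label{e:hyp}
 \text{for every $\tau$ with $|\tau|>2R$,\quad $J_0(\xi)=0$ for almost every nonempty $\xi$.}
\end{equation}
Then $U_0=0$ a.e.\ as well.

The incidence graph of a hypergraph of excess one has a unique cycle
$x_1,C_1,\dots,x_k,C_k$. Call $\{C_1,\dots,C_k\}$ a \emph{necklace} on
$\eta:=\bigcup C_i$. With $x_{k+1}:=x_1$, the sets
$C_i\setminus\{x_i,x_{i+1}\}$ are disjoint and contain no $x_l$. The remaining
edges form disjoint hypertrees, each meeting $\eta$ in one point, and the
hypergraph winds exactly when its necklace does.

Let $\ell(\eta)$ be the sum of $\prod a(C_i)$ over the winding necklaces on
$\eta$. Then \Eqn{e:U0} reads
$U_0(\xi)=\sum_{\eta\subset\xi}\ell(\eta)F(\eta,\xi)$, where $F$ is the total
weight of the attached hypertrees and $F(\xi,\xi)=1$. By induction on $|\xi|$,
we get $\ell=0$ a.e.

Let $v_i$ be the displacement from $x_i$ to $x_{i+1}$ in a small lift of
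$C_i$. Then $\sum v_i=w\tau$ for an integer $w$, and the necklace winds exactly
when $w\ne0$. This forces $k\ge3$, since $|v_i|\le R$. A winding necklace has
one orientation with $w>0$, and $k$ choices of first point.

Integrate $\ell/n!$ over $n$ labeled points of the cylinder, with one point
held fixed. By translation invariance we may take the fixed point to be $x_1$
in each term. If $|C_i|=n_i+1$, then $\sum n_i=n$, and the labels can be
assigned in $n!/\prod(n_i-1)!$ ways. Integrating over
$C_i\setminus\{x_i,x_{i+1}\}$ gives $(n_i-1)!\,c_{n_i}(v_i)$. Integrating over
$v_1,\dots,v_{k-1}$ then gives a convolution evaluated at $w\tau$. The result is
\begin{equation}\label{e:L}
 \sum_{w\ge1}L_n(w\tau)=0,\qquad\text{where}\quad
 L_n:=\sum_{k=1}^n\frac1k\sum_{n_1+\dots+n_k=n}c_{n_1}*\dots*c_{n_k} .
\end{equation}
The terms with $k\le2$ may be included because they vanish at $w\tau$. The
integrals converge absolutely for almost every $\tau$, since the same
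expressions formed with $|a|$ are integrable in $\tau$. So \Eqn{e:L} holds for
almost every $\tau$ with $|\tau|>2R$.

Let $r_n\le nR$ be the least radius outside which $L_n$ vanishes a.e. If
$r_n>2R$, then for $|\tau|>\max(2R,r_n/2)$ only the term $w=1$ remains in
\Eqn{e:L}. So $L_n$ vanishes a.e.\ there, contrary to the choice of $r_n$. Thus
\begin{equation}\label{e:Lsupp}
 L_n(x)=0\quad\text{for almost every $|x|>2R$ and every $n$.}
\end{equation}

\subsection{Supports}\label{ss:supp}

For a compactly supported finite signed measure $\alpha$ on $\bbR$, let
$\sigma(\alpha)$ be the largest point of its support, with
$\sigma(0)=-\infty$. Titchmarsh's convolution theorem \cite[Thm.~4.3.3]{Ho}
states that $\sigma(\alpha*\alpha')=\sigma(\alpha)+\sigma(\alpha')$.

Consider nonzero formal series $F=\sum_{n\ge0}F_nz^n$ of such measures, with
$\sigma(F_n)$ bounded above. For $t>0$ put
$\sigma_t(F):=\max_n\{\sigma(F_n)-tn\}$. Then
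\begin{equation}\label{e:gauss}
 \sigma_t(F*F')=\sigma_t(F)+\sigma_t(F').
\end{equation}
The inequality ``$\le$'' is clear. For the reverse, argue as in Gauss's lemma.
Let $i$ and $i'$ be the least maximizing indices. In the coefficient of
$z^{i+i'}$, the term $F_i*F'_{i'}$ has strictly larger $\sigma$ than every
other term, so it cannot be cancelled.

Let $\bar c_n$ and $\bar L_n$ be the projections of $c_n\,dx$ and $L_n\,dx$ on
the first coordinate axis. Put $\bar c:=\sum\bar c_nz^n$ and
$\bar L:=\sum\bar L_nz^n$. By \Eqn{e:Lsupp} both series have uniformly bounded
supports, and by \Eqn{e:L} we have $\bar L=-\log(\delta-\bar c)$. By
\Eqn{e:first}, $\bar L_{n_0}=\bar c_{n_0}$ is nonzero, even and absolutely
continuous, so $\sigma(\bar L_{n_0})>0$.

Let $D$ multiply a measure by the coordinate. It is a derivation for
convolution, so
\[ D\bar c=(\delta-\bar c)*D\bar L . \]
It does not change the support of an absolutely continuous measure. Also
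$\sigma_t(\delta-\bar c)\ge\sigma_t(\bar c)$, because $\bar c$ has no constant
term. So \Eqn{e:gauss} gives $\sigma_t(\bar L)\le0$. Thus
$\sigma(\bar L_{n_0})\le tn_0$ for every $t>0$, which is impossible. Hence
\Eqn{e:hyp} is false.

\subsection{Closing the Ring}\label{ss:ring}

Assume now that $d\ge2$ and that $X$ is isotropic, so $u$ is invariant under
rotations. For small $C$ let $\ord C\in\bbZ$ be the order of $1+f_C$ at
$\theta=0$. This is a measurable function of $C$, invariant under rotations
and translations.

Since \Eqn{e:hyp} is false, there are $\tau$ and a set of nonempty $\xi$ of
positive measure for which $J_\theta(\xi)$ is a polynomial with
$J_0(\xi)\ne0$. For these,
\begin{equation}\label{e:zero}
 |\xi|+\sum_{\text{edges }C\subset\xi}\ord C=0 .
\end{equation}
Choose one such $\xi$ so that $\ord$ is approximately continuous at every small
subset of $\xi^\infty$, and no distance in $\xi^\infty$ equals $R$. By
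periodicity these distances stay away from $R$.

Choose coordinates with $\tau$ along the positive first axis. For an integer
$N$ put $\varrho:=N|\tau|/2\pi$ and
\[
 \Phi_N(x):=\big((\varrho+x_2)\sin(x_1/\varrho),\ (\varrho+x_2)\cos(x_1/\varrho)-\varrho,\
 x_3,\dots,x_d\big).
\]
This map turns translation by $\tau$ into a rotation through $2\pi/N$. As
$N\to\infty$ it tends to the identity in $C^1$ on compact sets.

Move the points of $\xi$ by independent displacements, uniform in a ball of
radius $\epsilon$. Lift the result to $\bbR^d$ and apply $\Phi_N$. For small
$\epsilon$ and large $N$ this gives a ring $\zeta$ of $N|\xi|$ points. If
$|x_2|$ and $|y_2|$ stay below a fixed bound $M$, and
$|x_1-y_1|\le N|\tau|/2$, then for large $N$
\[
 |\Phi_N(x)-\Phi_N(y)|\ge2(\varrho-M)\sin\frac{|x_1-y_1|}{2\varrho}\ge\frac{|x_1-y_1|}2 .
\]
So pairs with $|x_1-y_1|>2R$ remain more than $R$ apart. For the other pairs,
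distances change by at most $2\epsilon+o(1)$. Hence, for small $\epsilon$ and
large $N$, no distance in $\zeta$ equals $R$. Moreover the small subsets of
$\zeta$ with two or more points are exactly $N$ rotated copies of
$\Phi_N(C')$ for each edge $C$ of $\xi$. Here $C'$ is the perturbation of one
fixed small lift of $C$.

The points of each $C'$ are perturbed independently. By approximate
continuity, $\P[\ord C'=\ord C]\to1$ as $\epsilon\to0$. For fixed $\epsilon$,
the law of $\Phi_N(C')$ is absolutely continuous and tends in total variation
to that of $C'$. There are only finitely many edges. Taking $\epsilon$ small
and then $N$ large, we find that with positive probability $\zeta$ is regular
and $\ord\Phi_N(C')=\ord C$ for every edge $C$.

For such a ring, the order of $P_\theta(\zeta)$ at $\theta=0$ is $N$ times the
left side of \Eqn{e:zero}, which is zero. This contradicts \Eqn{e:reg}.

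\subsection{Results}\label{ss:res3}

The contradiction proves:

\begin{thm}\label{t:vary}
Let $X$ be a stationary isotropic ID point process on $\bbR^d$, $d\ge2$, that
is not Poisson. For each $R<\infty$, the process $X_\theta$ is Markov with
range $R$ for at most finitely many $\theta$. In particular, the set of
$\theta$ for which $X_\theta$ is Markov with some finite range is countable.
\end{thm}

By \Thm{t:exist}, this set need not be empty. Neither isotropy nor the
condition $d\ge2$ can be dropped:

\begin{thm}\label{t:sharp}
In every dimension there is a stationary non-Poisson cluster process $X$ such
that all the $X_\theta$ are Markov with the same finite range. For $d=1$ it can
be chosen invariant under reflection.
\end{thm}

\begin{proof}
In \Thm{t:exist}, let $g$ vanish unless $x_1>0$. Then there are no loops, and
$X$ is the Hawkes process of \Sec{sss:hawkes}. The process $X_\theta$ is
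obtained by replacing $b$ with $\theta b$, so it is Markov with range $2r$.

For $d=1$ take $g=q\mathbf 1_{(0,r]}$ with $0<qr<1/e$. Join the points of a
finite set $\xi$ that are within $r$ of each other. The neighbors to the left
of any point are all joined to one another. If $x$ has $N_x^-$ of them, then
coloring from left to right shows that the graph has chromatic polynomial
$\chi(z)=\prod_x(z-N_x^-)$. Hence
\[ \prod_{x\in\xi}s(x,\xi)=\prod_{x\in\xi}(b+qN_x^-)=(-q)^{|\xi|}\chi(-b/q). \]
Reflection does not change the graph, so it does not change $\lambda$. By the
uniqueness in \Thm{t:exist}, it preserves the law of $X$.
\end{proof}

The uniform kernel also appears as an exceptional case in the third-order
analysis of orientation for Hawkes processes by Kresin \textit{et al.}\
\cite{KTBW}.

\section{Discussion}\label{s:disc}

We know of no other isotropic finite-range Gibbs process in two or more
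dimensions, apart from the Poisson process, whose normalizing constant,
intensity and covariance are all explicit. Evaluating \Eqn{e:dens} takes one
kernel sum at each data point and one determinant that does not depend on the
data. The process $X_W$ can be simulated directly from its roots and loops,
without a Markov chain. Note that \Eqn{e:dens} is the density of $X_W$ and not
of $X\cap W$, although the two have the same conditional intensity at points
more than $2r$ from the boundary.

Several ingredients of the construction have relatives elsewhere. The Poisson
process of loops is the one that underlies permanental processes \cite{MM}. A
determinant of the same kind appears in Good's multivariate Lagrange formula
for branching processes \cite{Go}. Privault \cite{Pr} proved that certain
anticipating exponentials on Poisson space have mean one under a
quasi-nilpotence condition, by analogy with the case of a trivial
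Carleman--Fredholm determinant on Wiener space. In \Eqn{e:dens} the
corresponding case is that of a kernel with no loops.

We have not classified all Markov cluster processes at a fixed intensity. We
also do not know whether the boundedness condition on $\lambda$ in the first
part of \Thm{t:fixed} can be removed. Finally, it is natural to ask whether
the Hawkes processes in the proof of \Thm{t:sharp}, allowing any direction of
time and unbounded kernels, are the only nontrivial stationary cluster
processes that are Markov at every intensity of centers.

\end{document}
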